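\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Solving Quantified Inequality Constraints\\ in Time Quasi-Linear in the Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a first-order sentence over the reals with bounded quantifiers, whose atoms are inequalities between terms built from $+$, $\times$, $\exp$, $\sin$ and $\cos$. Ratschan showed that its truth value can be computed if it is stable under perturbations of some size $\delta>0$. We give an algorithm that needs only $Cp\log^2p$ bit operations, where $p$ is $\log(1/\delta)$ plus the bit length of the constants. The factor $C$ depends only on the number of symbols and on a bound for the arguments of $\exp$, $\sin$ and $\cos$. Up to this factor, that is the classical cost of one evaluation of $\exp$, whatever the quantifier prefix. The algorithm also obeys an explicit bound that is almost linear in $p$ and doubly exponential in the number of symbols. Under the exponential time hypothesis the double exponential is necessary.
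\end{abstract}

\section{Introduction}

Quantified constraints over the reals become undecidable when the sine function is allowed. For inequality constraints with bounded quantifiers, Ratschan~\cite{Ra} gave a branch-and-prune solver that terminates on every \emph{stable} input, that is, whenever the truth value survives all shifts of the inequalities by less than some $\delta>0$. His theorem gives no run-time, and interval methods do become slow as $\delta$ shrinks. For instance, plain interval evaluation confirms the inequality in
\[
\forall x\in[0,1]\;\forall y\in[0,1]\quad \exp(x+y)-\exp(x)\exp(y)+\delta\geq0
\]
only on boxes of width at most $\delta$.

In this paper we show that closeness to instability is cheap. Let the constraint have $s$ symbols, let $m$ bound the arguments of $\exp$, $\sin$ and $\cos$, and let $p$ be $\log(1/\delta)$ plus the bit length of the constants. We give a deterministic algorithm that is not told $\delta$, never answers incorrectly, and decides every stable input in at most
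\begin{equation}\label{eq:A}
C(s,m)\cdot p\log^2p
\end{equation}
bit operations. The factor $C(s,m)$ is the same for all values of the constants, however degenerate they make the problem. Our proof does not make this factor explicit. However, the run-time of the same algorithm is also at most
\begin{equation}\label{eq:B}
(sm)^{(w+r)^{O(1)}}\cdot p\,(\log p)^{rw+2}\;\leq\; m^{2^{O(s)}}\cdot p^{1+o(1)}.
\end{equation}
Here $r$ is the number of distinct applications of $\exp$, $\sin$ and $\cos$, and $w=\prod_j(n_j+1)$ for quantifier blocks of sizes $n_j$. So the dependence on $s$ is singly exponential for a fixed number of blocks. We show that, under standard hypotheses, the double exponential cannot be avoided in general, and that $m$ cannot be replaced by $\log m$.

As in~\cite{Ra}, we separate branching from pruning. The difference is that the number of branches that survive pruning does not depend on the precision. For each quantifier we compute a short list of values, one of which is almost optimal. These values come from square systems of equations, from which we remove the transcendental functions one by one.

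The following results on the dependence on the precision are closest to ours:
\begin{itemize}
\item Gao, Avigad and Clarke~\cite{GAC} place the $\delta$-relaxed decision problem with $j$ quantifier blocks in the $j$-th level of the polynomial hierarchy. The resulting deterministic bound is exponential in $p$.
\item Analytic functions of one variable can be maximized uniformly in polynomial time~\cite{KMRZ}.
\item For polynomial constraints, Renegar~\cite{Re} obtains bounds that are quasi-linear in $p$. After replacing $\exp$, $\sin$ and $\cos$ by Taylor polynomials, this gives time $p^c$ for our problem, where $c$ grows with the number of variables.
\end{itemize}

Section~\ref{sec:pre} fixes notation and collects tools; Section~\ref{sec:one} treats pruning in one variable; Section~\ref{sec:predict} shows how to predict zeros quickly; Section~\ref{sec:systems} combines the two into a method for systems of equations; Section~\ref{sec:crit} applies it to critical values; Section~\ref{sec:solver} builds the solver and proves the main theorems; Section~\ref{sec:lower} proves the lower bounds; Section~\ref{sec:classical} compares with exact algorithms; and Section~\ref{sec:concl} states what remains open.

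\section{Preliminaries}\label{sec:pre}

\subsection{Constraints}

Terms are built from variables, rational constants, $+$, $-$, $\times$, $\exp$, $\sin$ and $\cos$. Constraints are built from atoms $f\geq0$ and $f>0$ by $\wedge$, $\vee$, and quantifiers over compact intervals with rational endpoints. The \emph{degree of truth}~\cite{Ra} is obtained by reading an atom as the function $f$, reading $\wedge$ and $\forall$ as minimum, and reading $\vee$ and $\exists$ as maximum. A closed constraint is true if its degree of truth is positive, and false if it is negative. In these two cases it is \emph{stable}, and the absolute value $\delta$ of the degree of truth is its \emph{margin}.

We assume prenex form, which does not change the degree of truth. In the number $s$ of symbols, each occurrence of a variable or constant counts once. The number $m$ is the least integer $\geq2$ that bounds the absolute values of all arguments of $\exp$, $\sin$ and $\cos$ when the variables range over their intervals. If there are $n$ quantified variables, then $n+1\leq w\leq2^n$.

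Norms are Euclidean. A list of points \emph{$\eps$-covers} a set if each element of the set is within $\eps$ of a point of the list. We count bit operations in a model that simulates multitape Turing machines and interleaves programs with constant overhead, such as pointer machines.

\subsection{Functions and Systems}

Let $k\geq d\geq N\geq2$ be integers, let $z\in\RR^N$, and put $\omega_i=1/(1+z_i^2)$.

\begin{definition}
We use three kinds of functions on $\RR^N$.
\begin{itemize}
\item A \emph{basic function} is a polynomial in $z$ and $\omega$.
\item A \emph{primitive} is a function $f+\alpha\ln((1+z_i^2)/M)$ or $f+\alpha\arctan z_i$, where $f$ is basic and $\alpha,M$ are integers with $|\alpha|\leq d$ and $1\leq M\leq4^d$.
\item A \emph{chain} of length $r\leq N$ consists of arguments $\xi_1,\dots,\xi_r$, each accompanied either by $\exp\xi_i$ or by $\cos\xi_i$ and $\sin\xi_i$. Here $\xi_i$ is a polynomial in $z$, $\omega$ and the earlier accompanying functions, and $|\xi_i|\leq d$ on $\RR^N$. An \emph{elementary function} is a polynomial in $z$, $\omega$ and all accompanying functions.
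\end{itemize}
The \emph{format} is $(N,d,k)$ if all these polynomials have degree at most $d$ and rational coefficients of at most $k$ bits.
\end{definition}

Partial derivatives of basic functions and of primitives are basic, of degree at most $d+2$. Partial derivatives of elementary functions are elementary over the same chain, of degree $O(Nd)$.

\begin{definition}
A \emph{system} is a map $\Phi:\RR^N\to\RR^N$ of one of two types. It is \emph{elementary of order $r$} if its components are elementary over one chain of length $r$. It is \emph{reduced of order $r$} if $r$ components are primitives and the others are basic. In format $(N,d,k)$, a zero $z$ of $\Phi$ is \emph{regular} if $\|z\|\leq4^d$ and $|\det D\Phi(z)|\geq2^{-k}$.
\end{definition}

Each occurrence of the letter $K$ stands for a number $d^{N^c}$, where $c$ is an absolute constant that is large enough with respect to the choices made before. In particular, $K$ never depends on $k$. Our functions have at most $K$ monomials, and on the ball of radius $4^{d+1}$ their derivatives of order at most two are bounded by $2^{Kk}$.

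We say that an algorithm \emph{has cost of order $r$} if its run-time is at most $Kk(\log k)^{r+2}$ and also at most $C(N,d)\,k\log^2k$, for some function $C$.

\subsection{Tools}

\begin{fact}[\cite{Br,HH,Pan}]\label{f:eval}
On $k$-bit numbers, arithmetic, $\ln$, $\arctan$ and the roots of polynomials of fixed degree can be computed with error $2^{-k}$ in time $O(k\log^2k)$. The same holds for $\exp$, $\sin$ and $\cos$ at arguments of absolute value at most $k$.
\end{fact}

\begin{fact}[\cite{Re}]\label{f:ren}
Given $N$ polynomial equations in $N$ variables, of degree at most $d$ and with $k$-bit coefficients, one can compute in time $Kk\log^2k$ at most $K$ points that $2^{-k}$-cover the isolated real solutions of norm at most $2^k$.
\end{fact}

\begin{fact}[\cite{Kh,GV}]\label{f:kh}
A set defined in $O(N)$ variables by $O(N)$ equations and weak inequalities between polynomials of degree at most $K$ in the above functions, over one chain and with arbitrary real coefficients, has at most $K$ connected components.
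\end{fact}

Indeed, by Khovanskii's theorem, Pfaffian equations in $n$ variables with a Pfaffian chain of length $l$ and all degrees at most $D$ define a set with at most $(2D)^{(n+l)^{O(1)}}$ components. Slack variables remove the inequalities. The functions $\omega_i$, $\ln(1+z_i^2)$, $\arctan z_i$, $\exp\xi_i$, $T_i=\tan(\xi_i/2d)$ and $1/(1+T_i^2)$ form a Pfaffian chain on $\RR^N$, and
\begin{equation}\label{eq:tan}
\cos\xi_i+\sqrt{-1}\,\sin\xi_i=(1+\sqrt{-1}\,T_i)^{2d}\big/(1+T_i^2)^d.
\end{equation}

The next fact follows by applying the contraction principle to $x\mapsto x-D\Phi(z)^{-1}(\Phi(x)-c)$.

\begin{fact}\label{f:ift}
Let $L\geq1$ bound $\|D\Phi\|$ and the Lipschitz constant of $D\Phi$ on the unit ball around $z$. Let $|\det D\Phi(z)|\geq\eta$ with $0<\eta\leq1$, and put $\rho=\eta/(2L^N)$. Then on the ball of radius $\rho$ around $z$, the map $\Phi$ is injective and $D\Phi$ is invertible. If $\|c-\Phi(z)\|\leq\rho^2$, then $\Phi$ takes the value $c$ within distance $\|c-\Phi(z)\|/\rho$ of $z$.
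\end{fact}

We avoid degenerate systems by trying several perturbations. The \emph{$g$-grid} of a cube consists of the midpoints of its subdivision into $g^N$ equal cubes.

\begin{lemma}\label{l:grid}
Let $Q\subset\RR^N$ be a cube.
\begin{enumerate}
\item If a Borel set $A$ meets each axis-parallel line in at most $B$ intervals, then it contains at most the fraction $\vol(A\cap Q)/\vol(Q)+NB/g$ of the $g$-grid.
\item Let $Q$ have side $2^{-k}$. There are $g\leq K$ and $\eta=2^{-Kk}$ such that, for every system $\Phi$ of format $(N,d,k)$, at least $7/8$ of the points $c$ of the $g$-grid are \emph{good}. This means that $|\det D\Phi(z)|>\eta$ whenever $\|z\|\leq4^d$ and $\Phi(z)=c+\tau e_N$ with $|\tau|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, replace the coordinates of a random grid point, one at a time, by uniformly distributed ones. Each replacement changes the probability of lying in $A$ by at most $B/g$.

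For the second, let $A$ be the image under $\Phi$ of $\{\|z\|\leq4^d,\ |\det D\Phi|\leq\eta\}$. The area formula gives $\vol(A)\leq\eta(2\cdot4^d)^N$. The points that are not good form $A'=A+[-\eta,\eta]e_N$. By Fact~\ref{f:kh}, both $A$ and $A'$ meet each axis-parallel line in at most $B\leq K$ intervals. Hence $\vol(A'\cap Q)\leq\vol(A)+2\eta B$, which is at most $\vol(Q)/16$ for a suitable $\eta$. Take $g=16NB$.
\end{proof}

\section{Pruning in One Variable}\label{sec:one}

We will have to find zeros along several branches of a curve without being able to tell the branches apart. This section isolates that problem.

Let $\kappa\geq2$ be an integer, $\theta=2^{-\kappa}$, and $I=(0,\ell)$ with $32\theta\leq\ell\leq1/\theta$. Let $h_1,\dots,h_q$ be $C^2$ functions on $I$ with
\begin{equation}\label{eq:branch}
|h_i|\leq1/\theta,\qquad\theta\leq h_i'\leq1/\theta,\qquad|(\ln h_i')'(u)|\leq\kappa/\dist(u,\partial I).
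\end{equation}
We compute with numbers of $O(\kappa)$ bits. A \emph{query} at a point $u\in I$ with $\dist(u,\partial I)\geq\theta$ returns the pairs $(h_i(u),h_i'(u))$, in unknown order and with errors at most $\theta^{10}$. A zero of some $h_i$ is \emph{inner} if its distance from $\partial I$ is at least $16\theta$.

Let $\chi(u)$ be the number of returned function values that are nonnegative. Along any grid with spacing at least $\theta^8$, the returned values of each $h_i$ increase. So $\chi$ is nondecreasing and has at most $q$ \emph{jumps}, that is, grid points after which it increases. The returned sign of $h_i$ is correct one full grid step away from its zero. Therefore a zero with at least two grid points on each side is within two grid steps of a jump.

The first lemma combines bisection with Newton's method, an idea used for single functions by Ye~\cite{Ye} and by Rojas and Ye~\cite{RY}.

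\begin{lemma}\label{l:search}
With $O(1+q^2\log\kappa)$ queries, and $(q+2)^{O(1)}$ arithmetic operations per query, one can compute $O(q^2)$ numbers that $\theta$-cover the inner zeros.
\end{lemma}

\begin{proof}
By symmetry it suffices to cover the inner zeros $u^*\leq\ell/2$. Let $g$ be a power of two between $2^{12}\kappa$ and $2^{13}\kappa$. Use the grid of all numbers $2^e(1+j/g)$ in $[8\theta,3\ell/4]$, with integers $e$ and $0\leq j<g$. It has $O(\kappa^2)$ points and spacing at least $\theta^8$. Binary search finds all jumps with $O(1+q\log\kappa)$ queries. One jump $u_0$ satisfies $|u^*-u_0|\leq3u_0/g\leq\lambda/128$, where $\lambda=u_0/(8\kappa)$. We process each jump $u_0$ as follows.

All points of $J=[u_0-\lambda,u_0+\lambda]$ have distance at least $u_0/8\geq\theta$ from $\partial I$. So $|(\ln h_i')'|\leq1/\lambda$ on $J$. For $u,u'\in J$ with $|u'-u|\leq\lambda$ this gives $|h_i'(u')/h_i'(u)-1|\leq2|u'-u|/\lambda$. Write $\mathcal N_i(u)=u-h_i(u)/h_i'(u)$. Integration yields
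\begin{equation}\label{eq:newton}
\bigl|\,h_i(u')/h_i'(u)-(u'-\mathcal N_i(u))\,\bigr|\leq|u'-u|^2/\lambda.
\end{equation}
Start with $S_0=\{u_0\}$ and $\eps_0=\lambda/128$. In round $t$, put $\sigma=\eps_t^2/\lambda$ and $\eps_{t+1}=2\sigma$. For each $u\in S_t$ and each returned pair, compute the Newton point and round it to a multiple of $\sigma$. Put the result into $S_{t+1}$ if it is within $3\eps_t/2$ of $u$. Stop when $\eps_t\leq\theta$, which happens after $O(\log\kappa)$ rounds.

Until then $\sigma\geq\theta^3$. So the computed point is within $\sigma$ of $\mathcal N_i(u)$ whenever the true or the computed step has length at most $2\eps_t$. All points that occur lie in $J$, since $3\sum\eps_t<\lambda$.

If the zero of $h_i$ is within $\eps_t$ of $u$, then by~\eqref{eq:newton} it is within $2\sigma=\eps_{t+1}$ of the computed point, and that point is kept. So no zero is lost. Conversely, if the point is kept, then $|\mathcal N_i(u)-u|\leq2\eps_t$. By~\eqref{eq:newton}, $h_i$ changes sign between $u-3\eps_t$ and $u+3\eps_t$, and its zero is within $9\sigma$ of $\mathcal N_i(u)$. Every element of $S_{t+1}$ is thus a multiple of $\sigma$ within $10\sigma$ of a zero. Hence $|S_{t+1}|\leq21q$.
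\end{proof}

If the zeros are predicted correctly, the factor $\log\kappa$ disappears.

\begin{lemma}\label{l:check}
Given any list $S$ of numbers, $O(|S|+1)$ queries suffice either to reject $S$ or to compute at most $q$ numbers that $2\theta$-cover the inner zeros. If $S$ $\theta$-covers all zeros in $I$, it is not rejected.
\end{lemma}

\begin{proof}
Use the grid of multiples of $\theta$ in $[\theta,\ell-\theta]$. Evaluate $\chi$ at its two ends and find all jumps within $3\theta$ of $S$. If these account for the whole increase of $\chi$, there are no other jumps, and we return them. Otherwise we reject. At a jump $u$, some $h_i$ is negative at $u-\theta/2$ and positive at $u+3\theta/2$. So every jump is within $2\theta$ of a zero, which proves the last claim.
\end{proof}

\section{Predicting Zeros}\label{sec:predict}

This section shows that fast predictions exist. It is needed only for the bound~\eqref{eq:A}.

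\begin{definition}
A holomorphic function on an open subset of $\CC^n$ is \emph{fast} if every point has a neighborhood on which some algorithm evaluates it with error $2^{-k}$, at arguments of $O(k)$ bits, in time $O(k\log^2k)$.
\end{definition}

\begin{lemma}\label{l:fast}
Fast functions are closed under sums, products, reciprocals, composition, differentiation and implicit functions, and locally under Weierstrass preparation and division. They include $\exp$, $\ln$ and $\arctan$.
\end{lemma}

\begin{proof}
The first four operations are clear, and derivatives are approximated by difference quotients. For implicit functions, use Newton's method from a fixed starting value and double the working precision in each step. The costs are dominated by a geometric series. The function $\exp$ is fast by Fact~\ref{f:eval}, and $\ln$ and $\arctan$ are obtained from it implicitly.

Next, let $g$ be fast and not identically zero near $x^0$. To show that a holomorphic function is fast near $x^0$, it suffices to evaluate it at points where $|g|\geq2^{-O(k)}$. Indeed, choose a rational direction $e$ and an order $\nu$ with $\partial_e^\nu g(x^0)\neq0$. Near $x^0$, the $\nu$-th difference of $g$ with step $2^{-k}e$ has absolute value $\Omega(2^{-\nu k})$. So $|g|=\Omega(2^{-\nu k})$ at one of the points $x+j2^{-k}e$, $0\leq j\leq\nu$. Evaluating there instead of at $x$ causes an error $O(2^{-k})$.

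We now follow the classical proof of the Weierstrass theorems by division by a generic polynomial. Let $F(x,t)$ be fast near $(x^0,t^0)$, and let $P(\lambda,t)=t^\nu+\lambda_1t^{\nu-1}+\dots+\lambda_\nu$, with $\lambda$ near the coefficient vector $\lambda^0$ of $(t-t^0)^\nu$. Write $F=QP+R$, where $Q$ and $R$ are holomorphic and $R$ is a polynomial of degree less than $\nu$ in $t$. The polynomial $R$ interpolates $F$ at the roots of $P$. Taking for $g$ the discriminant of $P$, we see that the coefficients of $R$ are fast. Taking $g=P$, we see that $Q$ is fast.

Suppose that $F(x^0,\cdot)$ vanishes to order exactly $\nu$ at $t^0$. Then $R$ vanishes at $(x^0,\lambda^0)$ and $Q$ is a unit. The derivative of $R$ with respect to $\lambda$ is multiplication by $-Q$ modulo $P$, which is invertible. So $R=0$ defines a fast function $\lambda(x)$, and substituting it gives the preparation of $F$. Substituting it into the generic division of any other fast function gives the division by $F$.
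\end{proof}

We use three results on expansions of the ordered real field by \emph{restricted} analytic functions. These are real analytic near a compact box and are set to zero outside the box.

\begin{fact}\label{f:model}~
\begin{enumerate}
\item Let $\WW$ be a class of real analytic functions, defined by a local condition, that contains the real polynomials and has the closure properties of Lemma~\ref{l:fast}. Every function definable from restrictions of members of $\WW$ agrees at each point with one of finitely many terms. The terms are built from such restrictions, real constants, field operations and roots, with undefined values set to zero. (See Miller~\cite{Mi}, extending~\cite{DD,DMM}.)
\item A set defined without parameters from analytic functions restricted to rational boxes has an existential definition without parameters in these functions and their derivatives~\cite{Ga}.
\item These expansions are o-minimal, and every definable function of one variable is polynomially bounded at infinity~\cite{vdD}.
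\end{enumerate}
\end{fact}

\begin{lemma}\label{l:predict}
For fixed $N$ and $d$ there is a program that, given a reduced system of format $(N,d,k)$, computes in time $O(k\log^2k)$ a list of $O(1)$ points that $2^{-k}$-covers the regular zeros.
\end{lemma}

\begin{proof}
There are finitely many choices for the logarithms and arctangents in the system, so we may fix them. The system $\Phi_a$ is then given by the vector $a$ of its polynomial coefficients. Let $Z(a)$ be the set of its nondegenerate zeros of norm at most $4^d+1$. Its size is bounded, by Fact~\ref{f:kh}.

\emph{Terms.} Let $\WW$ consist of the functions that are locally of the form $x\mapsto F(b,x)$, where $F$ is fast and real on real arguments, and $b$ is a tuple of reals. By Lemma~\ref{l:fast}, Fact~\ref{f:model}(1) applies to $\WW$. Apply it to the lexicographically first, second, \dots\ element of $Z(a)$, and cover the boxes of the restricted functions by small rational boxes. We obtain finitely many tuples of terms $\tau_i$, whose function symbols are restricted fast functions, and a real tuple $b$, such that
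\begin{equation}\label{eq:terms}
Z(a)\subseteq\{\tau_1(b,a),\tau_2(b,a),\dots\}\qquad\text{for all }a.
\end{equation}

\emph{Constants.} We claim that $b$ can be chosen computable to $k$ bits in time $O(k\log^2k)$. The argument is modelled on Wilkie's desingularization~\cite{Wi}. By Fact~\ref{f:model}(2), the validity of~\eqref{eq:terms} is guaranteed by the signs of finitely many real fast functions at some point $x^0$ that extends $b$. Choose as many real fast functions as possible that vanish at $x^0$ and have independent differentials there. Near $x^0$, their common zero set $M$ is the graph of a fast map over some of the coordinates.

Every real fast function $f$ with $f(x^0)=0$ vanishes on $M$ near $x^0$. Otherwise some derivative of $f|_M$ in those coordinates, possibly of order zero, would vanish at $x^0$ with nonzero differential, contradicting maximality. So all the signs in question are constant on $M$ near $x^0$. A nearby point of $M$ with rational free coordinates gives the required $b$.

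\emph{Evaluation.} Let $H(a)$ be the maximum of $1$ and the numbers $|\tau(b,a)|^{\pm1}$, where $\tau$ runs through all subterms that are nonzero at $a$. This function is definable, so it is locally bounded outside a definable null set. By o-minimality and Lemma~\ref{l:grid}(1), there is a $g$ such that no $g$-grid of any cube is contained in that set. Let $\Gamma$ be the $g$-grid of the unit cube. By compactness,
\[
\sup_{\|a\|\leq t}\ \min_{a'\in a+\Gamma/t}H(a')
\]
is finite for each $t>0$. By Fact~\ref{f:model}(3) it is $t^{O(1)}$ for large $t$.

Choose $t=2^{O(k)}$ with $t\geq\|a\|$, and so large that, by Fact~\ref{f:ift}, $Z(a')$ $2^{-k-1}$-covers the regular zeros of $\Phi_a$ for every $a'\in a+\Gamma/t$. The program tries every such $a'$ and every $\tau_i$. For each division, root and restricted function it also tries both possibilities: the result is set to zero, or it is computed by the analytic rule. If $H(a')\leq2^{O(k)}$ and these choices are right, then each operation loses $O(k)$ bits, so working precision $O(k)$ suffices. Attempts that exceed the resulting time bound are abandoned.
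\end{proof}

\section{Systems of Equations}\label{sec:systems}

We remove primitives by the recursion that underlies Khovanskii's bound~\cite{Kh}. Bates and Sottile~\cite{BS} turned this recursion into a numerical method that traces curves. We instead jump along the curves by recursive calls. The program of Lemma~\ref{l:predict} is found by Levin's universal search~\cite{Le}.

\begin{lemma}\label{l:reduced}
There is an algorithm that, given a reduced system $\Phi$ of order $r$ and format $(N,d,k)$, has cost of order $r$ and returns at most $K$ points. They are $2^{-k}$-approximations of pairwise distinct nondegenerate zeros, which include all regular zeros.
\end{lemma}

\begin{proof}
\emph{Sifting.} Let $L=2^{Kk}$ bound $\|D\Phi\|$ and the Lipschitz constants of $D\Phi$ and $\det D\Phi$ on the ball of radius $4^{d+1}$. Let $\rho$ be as in Fact~\ref{f:ift} for $\eta=2^{-k-1}$, and put $\eps=2^{-k}\rho^2/(30L)$. From a given list, keep the points $z$ with $\|z\|\leq4^d+1$ and $|\det D\Phi(z)|\geq2^{-k-1}$ at which $\|\Phi(z)\|$, computed with error $L\eps$, is at most $2L\eps$.

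Every $\eps$-approximation of a regular zero is kept. By Fact~\ref{f:ift}, every kept point is within $2^{-k}\rho/10$ of a nondegenerate zero, and two kept points belong to the same zero iff their distance is at most $\rho/2$. So we can remove duplicates, and by Fact~\ref{f:kh} at most $K$ points remain.

It therefore suffices to $\eps$-cover the regular zeros by $K$ points of $Kk$ bits. For $r=0$ we clear denominators and use Fact~\ref{f:ren}. For $r>0$ we write $\Phi=(P,h)$ with a primitive $h$, and use recursion.

\emph{Perturbation.} Put $Xf=\det D(P,f)$. This is a vector field with basic coefficients, tangent to the level sets of $P$. Choose an index $j$, and choose whether to replace $h$ by $-h$. We do the following for all $2N$ choices. Put
\[
a=Xh,\qquad b=Xz_j,\qquad R=4^d+1,\qquad G=(R^2-\|z\|^2)\,ab.
\]
Since $a=\sum_i(Xz_i)\,\partial_ih$, each regular zero $z^0$ satisfies $G(z^0)\geq4\gamma_0$ for one of the choices, where $\gamma_0=2^{-Kk}$.

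On $U=\{\|z\|\leq R,\ G\geq\gamma_0\}$, the three factors of $G$ have absolute values between $2^{-Kk}$ and $2^{Kk}$, and $a/b>0$. There $\Delta=b^{-1}X$ is differentiation with respect to $z_j$ along the level curves of $P$, and $\Delta h=a/b$. Since $\Delta\ln(a/b)=(bXa-aXb)/(ab^2)$, the function
\[
W=2^{Kk}\,a^2b^6\,\Delta^2\ln(a/b)
\]
is basic, of degree $O(Nd)$. We choose its constant factor so large that, on $U$, the inequality $W\leq2\gamma_0$ implies $\Delta^2\ln(a/b)\leq R^{-2}$.

The systems $(P,G)$ and $(P,W)$ have order $r-1$ and a format $(N,d',k')$ with $d<d'=O(Nd)$ and $k'=Kk$. Apply Lemma~\ref{l:grid} to them, with the cube
\[
Q=[0,2^{-k'}]^{N-1}\times[\gamma_0,\gamma_0+2^{-k'}].
\]
This gives a number $\eta$ and a grid of which at least $3/4$ of the points $(c,\gamma)$ are good for both systems. We take $k'$ so large that $2^{-k'}\leq\gamma_0$ and that, by Fact~\ref{f:ift}, each $z^0$ as above is within $\eps/2$ of a zero $z^*$ of $(P-c,h)$ with $G(z^*)>2\gamma_0$. We first describe the computation for a good point $(c,\gamma)$.

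\emph{Branching.} Let $\kappa=Kk$ be large, and $\theta=2^{-\kappa}$. Let $E$ be the set of $j$-th coordinates of the zeros of $(P-c,G-\gamma)$ and $(P-c,W-\gamma)$ of norm at most $R+1$. At these zeros the Jacobian determinant exceeds $\eta$ in absolute value. So two recursive calls give a list $E'$ that $\theta$-covers $E$. Add $\pm R$ to $E'$, and remove the closed $\theta$-neighborhood of $E'$ from $[-R,R]$. At most $K$ open intervals remain, all disjoint from $E$.

For such an interval $I$, consider
\[
\Omega=\{z:\ P(z)=c,\ \|z\|\leq R,\ G(z)\geq\gamma,\ z_j\in I\}.
\]
On $\Omega$ both inequalities are strict, and $b\neq0$. So $z_j:\Omega\to I$ is a proper local diffeomorphism. Hence $\Omega$ is a disjoint union of $q$ smooth graphs over $I$, and $q\leq K$ by Fact~\ref{f:kh}. Let $h_1,\dots,h_q$ be the restrictions of $h$ to these graphs, as functions on $I$.

We verify~\eqref{eq:branch}, up to a translation of $I$. The first two conditions hold because $\Omega\subseteq U$. Put $\psi=\ln h_i'$, so that $|\psi|\leq Kk$. On each graph $W-\gamma$ has constant sign. If it is positive, $\psi$ is convex. If it is negative, $\psi(u)-u^2/(2R^2)$ is concave. A convex or concave function bounded by $B$ in absolute value has slope at most $2B/\dist(u,\partial I)$. Also $|u|/R^2\leq1/\dist(u,\partial I)$. This gives the third condition.

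\emph{Queries.} Let $z\in\Omega$ and $z_j=u$, where $\dist(u,\partial I)\geq\theta$. Then $G(z)-\gamma\geq\eta'$ for a suitable $\eta'=2^{-Kk}\leq\eta$. Otherwise goodness and Fact~\ref{f:ift} would give a zero of $(P-c,G-\gamma)$ within $\theta/2$ of $z$, and thus an element of $E$ in $I$. Moreover, $R^2-\|z\|^2$ and $|b(z)|$ are at least $2^{-Kk}$.

So one recursive call on $(P-c,z_j-u)$, with precision $Kk$, lists each point of $\Omega$ over $u$ exactly once. We can discard all other listed zeros, since they have $G\leq\gamma$ or $\|z\|\geq R$. Evaluating $h$ and $a/b$ at the remaining points answers the query.

\emph{Pruning.} For each $I$ of length at least $32\theta$, we give half of the time to the procedure of Lemma~\ref{l:search}. For $i=1,2,\dots$, we give the fraction $2^{-i-1}$ to another process. It runs the $i$-th of all programs on $(P-c,h)$, in format $(N,d',Kk)$, and applies Lemma~\ref{l:check} to the $j$-th coordinates of the output. We stop as soon as one process returns a cover.

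These covers, together with $E'$, contain a number $u$ within $17\theta$ of $z_j^*$. For each of their elements $u$ we make a last recursive call on $(P-c,z_j-u)$. The Jacobian determinant of this system is $b$, and $|b(z^*)|$ has a lower bound that was fixed before $\kappa$. So, for $\kappa$ large enough, Fact~\ref{f:ift} shows that one of the returned points is within $\eps/2$ of $z^*$, and hence within $\eps$ of $z^0$.

\emph{Cost.} We do not know which grid points are good. We therefore interleave the computations for all of them, and stop when half of them have finished. A computation that fails, or whose output exceeds the size possible for a good point, does not count as finished. At least one finished computation belongs to a good point, and the total time is at most $K$ times the maximal time for a good point.

Let $T_r(d,k)$ be the run-time. Lemma~\ref{l:search} gives
\[
T_r(d,k)\leq K\log k\,\bigl(T_{r-1}(d',Kk)+k\log^2k\bigr).
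\]
The recursion has depth at most $N$, so all degrees stay below $O(N)^Nd$. The product of all factors $K$ that occur is therefore at most $K$ for the original format. This gives $T_r(d,k)\leq Kk(\log k)^{r+2}$.

On the other hand, the program of Lemma~\ref{l:predict} for $(N,d')$ receives a share of the time that depends only on $N$ and $d$. The zeros of the $h_i$ correspond to regular zeros of its input, so its output is not rejected. Hence
\[
T_r(d,k)\leq C(N,d)\bigl(T_{r-1}(d',Kk)+k\log^2k\bigr),
\]
which gives the second bound by induction.
\end{proof}

\begin{lemma}\label{l:elem}
For an elementary system of order $r$ and format $(N,d,k)$, one can compute, with cost of order $r$, at most $K$ points that $2^{-k}$-cover the regular zeros.
\end{lemma}

\begin{proof}
Introduce a variable $\zeta_i$ for each argument $\xi_i$ of the chain. Replace $\exp\xi_i$ everywhere by $(1+\zeta_i^2)/4^d$. Replace $\cos\xi_i$ and $\sin\xi_i$ according to~\eqref{eq:tan}, with $\zeta_i$ in place of $T_i$. This turns $\xi_i$ into a basic function $\hat\xi_i$ of $z,\zeta_1,\dots,\zeta_{i-1}$. Add the respective equation
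\[
\ln\bigl((1+\zeta_i^2)/4^d\bigr)-\hat\xi_i=0\qquad\text{or}\qquad2d\arctan\zeta_i-\hat\xi_i=0.
\]
We get a reduced system of order $r$ and format $(N+r,3d^2,Kk)$. Each zero of the old system extends to a zero of the new one, with $1\leq\zeta_i\leq4^d$ in the first case and $|\zeta_i|\leq1$ in the second.

There, the Jacobian of the new equations with respect to $\zeta$ is triangular, with diagonal entries at least $4^{-d}$. Its Schur complement is the old Jacobian. So regular zeros extend to regular zeros, and Lemma~\ref{l:reduced} applies.
\end{proof}

\section{Critical Values}\label{sec:crit}

Let $\Lambda$ be elementary of format $(N,d,k)$, over a chain of length $r$. Its critical points may be degenerate, or not isolated. Still, we can approximate its critical values. For $\gamma>0$ put
\[
f(z)=\|\nabla\Lambda(z)\|^2/\gamma^2+\|z\|^2/N,\qquad Z=\{f\leq4\}.
\]
We need a quantitative Sard theorem in the style of Yomdin~\cite{YC}.

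\begin{lemma}\label{l:sard}
The measure of $\Lambda(Z)$ is at most $K\gamma$.
\end{lemma}

\begin{proof}
Add a variable $x$ and put $H(z,x)=f(z)+x^2$. By Sard's theorem, the map
\[
(z,x,\mu,\nu)\mapsto(\mu\nabla\Lambda+\nu\nabla H,\ H)\in\RR^{N+1}\times\RR
\]
has a regular value $(a,b)$ such that $b\in(4,5)$ is a regular value of $H$. Its preimage $\mathcal C$ is a smooth curve, and $S=\{H=b\}$ is a compact hypersurface with $\Lambda(Z)\subseteq\Lambda(S)$.

Let $y\in\Lambda(S)$ be a regular value of $\Lambda|_S$. A minimum of the linear form $a$ on $S\cap\{\Lambda=y\}$, together with its Lagrange multipliers, is a point of $\mathcal C$. Hence $\Lambda(Z)\subseteq\Lambda(\mathcal C)$ up to a null set.

On $\mathcal C$ we have $\|\nabla\Lambda\|\leq3\gamma$ and $\|z\|\leq3\sqrt N$. For almost all $\tau$ the set $\mathcal C\cap\{z_i=\tau\}$ is discrete, so it has at most $K$ points by Fact~\ref{f:kh}. Thus $\int_{\mathcal C}|dz_i|\leq6\sqrt N K$, and the measure of $\Lambda(\mathcal C)$ is at most $3\gamma\sum_i\int_{\mathcal C}|dz_i|\leq K\gamma$.
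\end{proof}

We call $\Lambda(z)$ a \emph{$\gamma$-critical value} if $z\in[-1,1]^N$ and $\|\nabla\Lambda(z)\|\leq\gamma$.

\begin{lemma}\label{l:crit}
For a suitable $\gamma=2^{-Kk}$ one can compute, with cost of order $r$, at most $K$ numbers that $2^{-k}$-cover the $\gamma$-critical values of $\Lambda$.
\end{lemma}

\begin{proof}
Choose $\gamma$ so that the bound of Lemma~\ref{l:sard} is at most $2^{-k-1}$. Apply Lemma~\ref{l:grid} to the elementary system $\nabla f$ and a cube $[0,2^{-Kk}]^N$. For each grid point $c$, apply Lemma~\ref{l:elem} to $\nabla f-c$ with precision $Kk$, and evaluate $\Lambda$ at the returned points of norm at most $4^d$.

Let $z^0$ witness a $\gamma$-critical value. Then $f(z^0)\leq2$. Let $Z_0$ be the component of $Z$ that contains $z^0$. On $Z$ we have $|c\cdot z|\leq1/2$. So a minimum $z^1$ of $f(z)-c\cdot z$ on $Z_0$ satisfies $f(z^1)\leq3$. It is therefore an interior point of $Z_0$, and $\nabla f(z^1)=c$. If $c$ is good, $z^1$ is a regular zero and is found. Finally, $\Lambda(Z_0)$ is an interval, so $|\Lambda(z^1)-\Lambda(z^0)|\leq2^{-k-1}$.
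\end{proof}

\section{Solver}\label{sec:solver}

We first remove the quantifier bounds. For a variable that ranges over $[\alpha-\beta,\alpha+\beta]$ we substitute $\alpha+2\beta x/(1+x^2)$. Then every variable ranges over $\RR$, and every maximum or minimum is attained in $[-1,1]$. The atoms become elementary functions $f_i$ whose chain arguments are bounded by $m$ everywhere.

Let $v(u)$ be the degree of truth of such a constraint with free variables $u$. It is locally Lipschitz. We attach to it a finite family $\LL$ of smooth functions $\Lambda(u,z)$. If there are no quantifiers, $\LL$ consists of the $f_i$, and $z$ is empty. Otherwise, let $x$ be the outermost block, with $\nu$ variables. Let $v'(u,x)$ and $\LL'$ belong to the constraint without that block. Then $\LL$ consists of all functions
\[
\Lambda(u,z)=\sum_{i=0}^\nu\lambda_i\Lambda_i(u,x,z^i),\qquad\Lambda_i\in\LL',
\]
where $z=(x,\lambda_1,\dots,\lambda_\nu,z^0,\dots,z^\nu)$ and $\lambda_0=1-\lambda_1-\dots-\lambda_\nu$. By induction, each $\Lambda$ combines $w$ copies of atoms, $z$ has $2w-2$ coordinates, and $|\LL|\leq s^w$.

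The next lemma is a multiplier rule for nested minima and maxima.

\begin{lemma}\label{l:mult}
For every $u$ there are $\Lambda\in\LL$ and $z\in[-1,1]^{2w-2}$ with $\Lambda(u,z)=v(u)$ and $\nabla_z\Lambda(u,z)=0$.
\end{lemma}

\begin{proof}
Let $A(u)$ be the set of vectors $\nabla_u\Lambda(u,z)$ for all such $\Lambda$ and $z$. Let $\partial v(u)$ be Clarke's generalized gradient~\cite{Cl}, the convex hull of the limits of gradients at nearby points of differentiability. It is nonempty, and it contains all Fr\'echet sub- and supergradients. We prove $\partial v(u)\subseteq\conv A(u)$ by induction on the number of blocks.

Without quantifiers this is Clarke's rule for finite maxima and minima. For the induction step, note that $A$ is locally bounded and has a closed graph. By Carath\'eodory's theorem, so does $\conv A$. Hence it suffices to show $\nabla v(u)\in\conv A(u)$ at points $u$ of differentiability.

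Let $x\in[-1,1]^\nu$ be optimal for $u$. The function $v'-v$ has a global extremum at $(u,x)$. Therefore
\[
(\nabla v(u),0)\in\partial v'(u,x)\subseteq\conv A'(u,x),
\]
where $A'$ belongs to $v'$. Write this vector as a convex combination of finitely many $(g_i,g_i')\in A'(u,x)$. The weights lie in the polytope $\{\lambda\geq0,\ \sum\lambda_i=1,\ \sum\lambda_ig_i'=0\}$. Each vertex of this polytope has at most $\nu+1$ nonzero entries.

For a vertex $\lambda$, form $\Lambda$ and $z$ from $x$, these entries, and the witnesses of the corresponding $(g_i,g_i')$, padding with zero weights. All the $\Lambda_i$ have the value $v'(u,x)=v(u)$. So $\Lambda(u,z)=v(u)$, and the derivatives with respect to the $\lambda_i$ vanish. The derivatives with respect to the $z^i$ vanish by the choice of the witnesses, and $\nabla_x\Lambda=\sum\lambda_ig_i'=0$. Thus $\sum\lambda_ig_i\in A(u)$ for every vertex, and $\nabla v(u)$ is a convex combination of these vectors.
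\end{proof}

\begin{theorem}\label{t:value}
There is a deterministic algorithm that, given a closed constraint and an integer $p\geq2$ that bounds the bit length of its constants, computes the degree of truth with error at most $2^{-p}$. Its run-time obeys both~\eqref{eq:A} and~\eqref{eq:B}.
\end{theorem}

\begin{proof}
Assume first that an integer between $m$ and $m+1$ is known. Let $n$ be the number of variables, and $\eps=2^{-p}/(2n+1)$. All functions below have chains of length at most $rw$, and a format with $N=(r+2)w$, $d=O(s+m+N)$ and $k=Kp$. Unused variables do no harm.

Let $t$ be the outermost variable. By symmetry we may assume that it is existential, so that the degree of truth is $v=\max_tv_1(t)$. We compute a list $T$ of at most $K$ numbers such that
\begin{equation}\label{eq:move}
\max_{t\in T}v_1(t)\geq v-2\eps.
\end{equation}

Let $\LL$ and $\LL_1$ be the families of $v$ and $v_1$. Apply Lemma~\ref{l:crit} to all their members, treating those of $\LL_1$ as functions of $(t,z)$. This gives a list $Y$ whose length has a bound $B\leq K$ that does not depend on the precision. So we can choose the precision such that $Y$ $\eps'$-covers the $\gamma$-critical values, where $\eps'=\eps/(3B+4)$. By Lemma~\ref{l:mult}, $v$ is one of these values.

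For each $y_0\in Y$, choose among the numbers $y_0-3i\eps'$, $1\leq i\leq B+1$, a number $y$ with $\dist(y,Y)>\eps'$. This is possible because each element of $Y$ excludes at most one $i$. No chosen $y$ is a $\gamma$-critical value of a member of $\LL_1$, and one of them satisfies $v-\eps\leq y<v$. Consider that one.

If $v_1(1)\geq y$, then $t=1$ satisfies~\eqref{eq:move}. Otherwise $v_1(t)=y$ for some $t\in[-1,1]$. Lemma~\ref{l:mult} gives $\Lambda\in\LL_1$ and $z$ with $\Lambda(t,z)=y$ and $\nabla_z\Lambda(t,z)=0$. Since $y$ is not $\gamma$-critical, $|\partial_t\Lambda(t,z)|>\gamma$. So with $\mu=\gamma/\partial_t\Lambda(t,z)\in[-1,1]$, the point $(t,z,\mu)$ is a critical point of
\[
\Lambda^y(t,z,\mu)=t-\frac\mu\gamma\bigl(\Lambda(t,z)-y\bigr),
\]
and its critical value is $t$.

We therefore apply Lemma~\ref{l:crit} to all functions $\Lambda^y$. Let $T$ consist of $1$ and the results that lie in $[-2,2]$. The function $v_1$ has a Lipschitz constant $2^{Kp}$ that is determined by the original atoms. So~\eqref{eq:move} holds, also after rounding $T$ to $Kp$ bits.

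Now substitute each $t\in T$, proceed recursively, and return the largest result. When no variable is left, evaluate the atoms with error $\eps$. The total error is at most $(2n+1)\eps$. The parameters $w$ and $r$ do not increase in the recursion, and the rounding precision stays the same. Hence there are at most $K^n\leq K$ applications of Lemma~\ref{l:crit}, each with cost of order $rw$ and $k=Kp$.

This gives~\eqref{eq:A}, since $N$ and $d$ are bounded in terms of $s$ and $m$. It also gives the left side of~\eqref{eq:B}. The right side follows from $w\leq2^s$, $r\leq s$ and $(\log_2p)^a\leq2^{a^2}2^{(\log_2\log_2p)^2}$.

Finally, we find the bound on $m$ by treating the arguments $\xi$ of $\exp$, $\sin$ and $\cos$ from the innermost outwards. For each of them, we apply the above algorithm to the existential closures of $\xi\geq0$ and $-\xi\geq0$. This needs only the bounds found before, and it stays within the stated time because $n+1\leq w$.
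\end{proof}

Our quantitative form of the termination theorem of~\cite{Ra} follows.

\begin{theorem}\label{t:main}
There is a deterministic algorithm that terminates exactly on the stable closed constraints and returns their truth value. If the margin is $\delta$ and the constants have at most $L\geq2$ bits, its run-time obeys both~\eqref{eq:A} and~\eqref{eq:B} with $p=L+\log_2(1+1/\delta)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:value} with precisions $p'=L,2L,4L,\dots$ until the absolute value of the result exceeds $2^{-p'}$. The sign of that result gives the truth value. This happens at the latest when $2^{-p'}<\delta/2$, and never if the degree of truth is zero. The time bounds of the rounds grow geometrically.
\end{proof}

For a constraint with free variables in a rational box $B\subset\RR^\nu$, the specification in~\cite{Ra} asks for boxes on which it is true and boxes on which it is false that leave at most volume $\eps$ of $B$ uncovered. Here the uniformity of~\eqref{eq:A} in the constants pays off.

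\begin{theorem}\label{t:open}
There is an algorithm that meets this specification whenever the degree of truth vanishes only on a null subset of $B$. For a fixed constraint and box with $\nu\geq2$, its run-time as $\eps\to0$ is
\[
O\bigl(\eps^{1-\nu}\log(1/\eps)\,(\log\log(1/\eps))^3\bigr).
\]
\end{theorem}

\begin{proof}
In round $i$, bisect every undecided box in all directions. On each new box, compute the minimum and the maximum of the degree of truth $v$ by Theorem~\ref{t:value}, adding one quantifier block. Use as precision $p_i$ the larger of $\lceil i\log i\rceil$ and the bit length of the constants. Record the box if this determines the sign of $v$. By~\eqref{eq:A}, each box costs $O(i\log^3i)$.

An undecided box contains a point with $|v|\leq2^{1-p_i}$. If the zero set $Z$ of $v$ is empty, we stop after a bounded number of rounds. Otherwise, since $v$ is continuous and subanalytic, \L ojasiewicz's inequality~\cite{BM} gives $|v|\geq c\dist(\cdot,Z)^\alpha$ for some $c,\alpha>0$. So for large $i$, all undecided boxes are within $2^{-i}$ of $Z$. As $Z$ is subanalytic of dimension less than $\nu$, there are $O(2^{i(\nu-1)})$ such boxes~\cite{YC}, of total volume $O(2^{-i})$. Summing over $i\leq\log_2(1/\eps)+O(1)$ gives the bound.
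\end{proof}

The factor $\eps^{1-\nu}$ is needed already for $x_1+\dots+x_\nu\geq0$ on $[-1,1]^\nu$. A box on one side of the hyperplane covers only volume $O(\eps^\nu)$ of the adjacent slab of volume $2\eps$.

\section{Lower Bounds}\label{sec:lower}

Time $\Omega(p)$ is needed to compare two constants. We now consider the other parameters. The exponential time hypothesis~\cite{IP} states that 3-SAT in $n$ variables cannot be solved in time $2^{o(n)}$.

\begin{theorem}\label{t:lower}
Let $p$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item Under the exponential time hypothesis, no algorithm decides all stable closed constraints in time $2^{2^{o(s)}}p^{O(1)}$, even if all terms are polynomials.
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm decides all stable closed constraints in time $C(s)(p+\log m)^{O(1)}$, for any function $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is NP-complete to decide whether $ax^2+by=c$ has a solution in natural numbers~\cite{MA}. Let $0<a,b,c<2^\ell$, where $\ell=2^j\geq8$. Under the hypothesis, this problem cannot be solved in time $2^{\ell^{o(1)}}$. Put $\eta=2^{-5\ell}$ and $\tau=(6j+1)\eta$, and let all variables range over $[0,2^\ell]$.

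We iterate a doubling relation by the device used in~\cite{DH}. Absolute values and maximum norms abbreviate combinations of linear inequalities. Define
\begin{align*}
\rho_0(u,v)&:\equiv\ |v-2u|\leq\tau\ \vee\ |v-2u-1|\leq\tau,\\
\rho_{i+1}(u,v)&:\equiv\ \exists t\,\forall u'\,\forall v'\ \Bigl[\rho_i(u',v')\ \vee\\
&\qquad\quad\bigl(\|(u',v')-(u,t)\|_\infty\geq\eta\ \wedge\ \|(u',v')-(t,v)\|_\infty\geq\eta\bigr)\Bigr],\\
\phi&:\equiv\ \exists x\,\exists y\ \bigl[\rho_j(0,x)\wedge\rho_j(0,y)\wedge|ax^2+by-c|\leq1/2\bigr].
\end{align*}

First strengthen all atoms by $\eta/2$. Then $\rho_i$ holds within maximum distance $2(j-i)\eta$ of every pair of integers joined by $2^i$ steps $u\mapsto2u$ or $u\mapsto2u+1$. For $i=0$ this follows from the choice of $\tau$. For the induction step, take the exact intermediate integer for $t$. So if the equation is solvable, $\phi$ has degree of truth at least $\eta/2$.

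Now weaken all atoms by $\eta/2$. Then $\rho_{i+1}(u,v)$ still implies $\rho_i(u,t)$ and $\rho_i(t,v)$ for some $t$. So $\rho_j(0,x)$ yields $\ell$ steps with error at most $2\tau$ each, and $x$ is within $2^{\ell+1}\tau$ of a natural number. Rounding $x$ and $y$ changes $ax^2+by$ by at most $2^{3\ell+3}\tau<1/4$. Hence the weakened $\phi$ implies solvability.

Thus $\phi$ is true iff the equation is solvable, and its margin is at least $\eta/2$. Since $s=O(\log\ell)$ and $p=O(\ell)$, the first claim follows.

For the second, replace $\rho_j(0,x)$ by $|\sin(\tilde\pi x)|\leq2\eta$, and likewise for $y$, where $\tilde\pi$ is a rational within $2^{-\ell}\eta$ of $\pi$. Integers satisfy the strengthened condition, and the weakened condition forces $x$ to be within $2\eta$ of an integer. The same argument applies, now with $s=O(1)$ and $p+\log m=O(\ell)$.
\end{proof}

\section{Relation to Classical Algorithms}\label{sec:classical}

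For polynomial constraints, Renegar's bounds~\cite{Re} are quasi-linear in the bit length, with a factor whose exponent is governed by the product of the block sizes. The bound~\eqref{eq:B} has the same shape, with $m$ in the role of a degree and with $r$ entering the exponent. In particular, for fixed numbers of variables and of transcendental subterms, it is polynomial in $s$ and $m$.

Exact methods for transcendental constraints need additional assumptions. Macintyre and Wilkie~\cite{MW} decide the real exponential field under Schanuel's conjecture. Gabrielov and Vorobjov~\cite{GV2} compute cylindrical decompositions in doubly exponential time, given an oracle for the consistency of Pfaffian systems. We need neither, because we never test a transcendental number for equality with zero.

Other work extends~\cite{Ra} in different directions. Franek, Ratschan and Zgliczynski~\cite{FRZ} prove termination for a class of robust formulas with equations, and practical solvers for quantified constraints continue to be developed~\cite{GHP}.

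\section{Conclusion}\label{sec:concl}

We have shown that stable inequality constraints with $\exp$, $\sin$, $\cos$ and arbitrary quantifier alternation can be decided in time quasi-linear in $\log(1/\delta)$, uniformly in their constants. Unlike the termination theorem of~\cite{Ra}, which allows any function symbols with a converging narrowing operator, the proof uses the differential equations of these particular functions. We make no claim of practical efficiency.

The bound~\eqref{eq:A} matches the classical cost of evaluating a single term, and~\eqref{eq:B} matches the lower bound in the number of symbols. We have not proved the combined bound $m^{2^{O(s)}}p\log^2p$, nor that $C(s,m)$ is computable. The obstacle is that Lemma~\ref{l:predict} gives no control over the size of its terms.

\begin{thebibliography}{99}\small
\bibitem{BS} D.~J. Bates and F.~Sottile. Khovanskii--Rolle continuation for real solutions. \emph{Found. Comput. Math.} 11, 2011.
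\bibitem{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67, 1988.
\bibitem{Br} R.~P. Brent. Fast multiple-precision evaluation of elementary functions. \emph{J. ACM} 23, 1976.
\bibitem{Cl} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{DH} J.~H. Davenport and J.~Heintz. Real quantifier elimination is doubly exponential. \emph{J. Symbolic Comput.} 5, 1988.
\bibitem{DD} J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math.} 128, 1988.
\bibitem{vdD} L.~van den Dries. A generalization of the Tarski--Seidenberg theorem, and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15, 1986.
\bibitem{DMM} L.~van den Dries, A.~Macintyre and D.~Marker. The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} 140, 1994.
\bibitem{FRZ} P.~Franek, S.~Ratschan and P.~Zgliczynski. Quasi-decidability of a fragment of the first-order theory of real numbers. \emph{J. Automated Reasoning} 57, 2016.
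\bibitem{Ga} A.~Gabrielov. Complements of subanalytic sets and existential formulas for analytic functions. \emph{Invent. Math.} 125, 1996.
\bibitem{GV2} A.~Gabrielov and N.~Vorobjov. Complexity of cylindrical decompositions of sub-Pfaffian sets. \emph{J. Pure Appl. Algebra} 164, 2001.
\bibitem{GV} A.~Gabrielov and N.~Vorobjov. Complexity of computations with Pfaffian and Noetherian functions. In \emph{Normal Forms, Bifurcations and Finiteness Problems in Differential Equations}. Kluwer, 2004.
\bibitem{GAC} S.~Gao, J.~Avigad and E.~M. Clarke. Delta-decidability over the reals. \emph{LICS}, 2012. arXiv:1204.6671.
\bibitem{GHP} \'E.~Goubault, N.~Herath Mudiyanselage and S.~Putot. Solving quantified constraint satisfaction problems with applications to control. arXiv:2610.39776, 2026.
\bibitem{HH} D.~Harvey and J.~van der Hoeven. Integer multiplication in time $O(n\log n)$. \emph{Ann. of Math.} 193, 2021.
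\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{KMRZ} A.~Kawamura, N.~M\"uller, C.~R\"osnick and M.~Ziegler. Parameterized uniform complexity in numerics: from smooth to analytic, from NP-hard to polytime. arXiv:1211.4974, 2012.
\bibitem{Kh} A.~G. Khovanskii. \emph{Fewnomials}. American Mathematical Society, 1991.
\bibitem{Le} L.~A. Levin. Universal sequential search problems. \emph{Problems Inform. Transmission} 9, 1973.
\bibitem{MW} A.~Macintyre and A.~J. Wilkie. On the decidability of the real exponential field. In \emph{Kreiseliana}. A K Peters, 1996.
\bibitem{MA} K.~L. Manders and L.~Adleman. NP-complete decision problems for binary quadratics. \emph{J. Comput. System Sci.} 16, 1978.
\bibitem{Mi} D.~J. Miller. A preparation theorem for Weierstrass systems. \emph{Trans. Amer. Math. Soc.} 358, 2006.
\bibitem{Pan} V.~Y. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. \emph{J. Symbolic Comput.} 33, 2002.
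\bibitem{Ra} S.~Ratschan. Efficient solving of quantified inequality constraints over the real numbers. \emph{ACM Trans. Comput. Logic} 7, 2006.
\bibitem{Re} J.~Renegar. On the computational complexity of approximating solutions for real algebraic formulae. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{RY} J.~M. Rojas and Y.~Ye. On solving fewnomials over intervals in fewnomial time. arXiv:math/0106225, 2001.
\bibitem{Wi} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9, 1996.
\bibitem{Ye} Y.~Ye. Combining binary search and Newton's method to compute real roots for a class of real functions. \emph{J. Complexity} 10, 1994.
\bibitem{YC} Y.~Yomdin and G.~Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Math. 1834, Springer, 2004.
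\end{thebibliography}

\end{document}
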